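\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The Spherical Hausdorff Measure is Always $\mathcal C^2$ in Step 2 Corank 2 sub-Riemannian Geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .5cm
\begin{abstract}
We give a short proof that the spherical Hausdorff measure of every step 2, corank 2 sub-Riemannian structure is a $\mathcal C^2$-smooth volume. This contains the theorem of Boscain and Gauthier, and removes its genericity assumption and its exceptional set. An elementary estimate in terms of a spectral gap replaces versal deformations and transversality.
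\end{abstract}

\noindent{\bf subjclass: 53C17, 49J15, 58C35}

\section{Introduction}

Let $(\Delta,g)$ be a smooth sub-Riemannian structure on an oriented manifold $M$ of dimension $n$. We assume throughout that $\Delta$ has rank $p=n-2$ and that $\Delta+[\Delta,\Delta]=TM$. Two intrinsic measures are then available: the Popp measure, which is smooth (see \cite{mont}), and the spherical Hausdorff measure of dimension $Q=p+4$. We write $f_{\mathcal{SP}}$ for the density of the second with respect to the first.

Agrachev, Barilari and Boscain \cite{ABB} expressed this density through the volume of the unit ball of the nilpotent approximation. They deduced that in corank 1 it is $\mathcal C^3$, and in general not $\mathcal C^5$. In corank 2, Barilari, Boscain and Gauthier \cite{BBG} computed the cut time and obtained generic $\mathcal C^1$ regularity for $p=4$. The strongest result we know of is that of Boscain and Gauthier \cite[Theorem 1]{BG}: the density is always $\mathcal C^1$; for generic structures it is $\mathcal C^2$ away from a stratified set of codimension 7; and for $p=4$ it is $\mathcal C^2$ for an open dense set of structures. All three assertions are contained in the following one.

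\begin{theorem}\label{th}
(step 2, corank 2) For every structure $(\Delta,g)$ as above, $f_{\mathcal{SP}}$ is of class $\mathcal C^2$ on the whole of $M$.
\end{theorem}

\begin{remark}
The proof is local and uses only the smoothness of the Popp measure. It applies to any smooth positive reference measure, whether or not $M$ is orientable.
\end{remark}

The idea is as follows. The volume of the nilpotent ball is the integral of a smooth Jacobian, up to a radius determined by the largest eigenvalue of a Hermitian matrix. Let $\gamma$ be the gap between this eigenvalue and the next one. Differentiating the volume twice produces a single dangerous term, the product of the Jacobian and the Hessian of the radius. The first factor is $O(\gamma^2)$ and the second is $O(1/\gamma)$, so the product tends to zero with $\gamma$.

The reduction to a radial integral comes from \cite{BBG,BG}. The observation that the Jacobian vanishes to second order at a multiple eigenvalue, and its use in differentiating that integral, come from \cite{BG}. There the dangerous term is handled in special coordinates on $S^1\times M$. Their construction needs versal deformations, quaternions, codimension counts and jet transversality, and it excludes triple eigenvalues. We work instead on the vector space of all pairs of skew-symmetric matrices. In that space a multiple eigenvalue can always be reached by a perturbation of size $\gamma$, so Taylor's formula gives the required bound, whatever the multiplicity.

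Section \ref{pre} fixes the notation and recalls the density formula of \cite{ABB}. Apart from the Chow--Rashevsky theorem, this is the only sub-Riemannian result that we use without proof. Theorem \ref{th} is proved in Section \ref{proof}. The appendix contains proofs of two known facts: the bound on the Hessian of a simple eigenvalue (\ref{a-eig}), and the integral formula for the volume of the ball (\ref{a-vol}). The latter is obtained directly, without the cut time theorem of \cite{BBG}.

\section{Prerequisites}\label{pre}

\subsection{Nilpotent approximation}

Locally, choose an orthonormal frame $X_1,\dots,X_p$ of $\Delta$ and complete it by $X_{p+1},X_{p+2}$ to a frame of $TM$. The relations
\[
[X_a,X_b]=\sum_{j=1}^2 (L_j)_{ba}\,X_{p+j}\mod\Delta,\qquad 1\le a,b\le p,
\]
define a pair $L=(L_1,L_2)\in so(p)^2$, which depends smoothly on the point $\xi\in M$. By the step 2 assumption $L_1,L_2$ are linearly independent; in particular $p\ge3$.

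The nilpotent approximation at $\xi$ is the structure on $\R^p\times\R^2$ in which a control $u\in L^2([0,1],\R^p)$ steers the origin to $(x_u(1),y(u))$, where
\begin{equation}\label{sys}
x_u(t)=\int_0^tu(s)\,ds,\qquad y_j(u)=\frac12\int_0^1\langle L_jx_u,u\rangle\,dt,\quad j=1,2.
\end{equation}
The distance $d(x,y)$ from the origin is the infimum of $\|u\|_{L^2}$ over the controls with endpoint $(x,y)$. It is finite and continuous by the Chow--Rashevsky theorem. We denote by $V(L)>0$ the Lebesgue measure of the ball $\{d<1\}$.

\subsection{Popp measure and the density formula}

\begin{theorem}\label{dens}
{\rm\cite[Theorem 1]{ABB}} Let $\mu$ be a smooth volume on an equiregular sub-Riemannian manifold of Hausdorff dimension $Q$. The density at $\xi$ of the spherical Hausdorff measure with respect to $\mu$ is $2^Q/\hat\mu_\xi(\hat B_\xi)$. Here $\hat B_\xi$ is the unit ball of the nilpotent approximation, and $\hat\mu_\xi$ is the left-invariant volume induced on it by the value of $\mu$ at $\xi$.
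\end{theorem}

For the Popp volume $\mu$ we have $\hat\mu_\xi=m(\xi)\,dx\,dy$, where the function $m=|\mu(X_1,\dots,X_n)|$ is smooth and positive. Therefore
\begin{equation}\label{fsp}
f_{\mathcal{SP}}(\xi)=\frac{2^Q}{m(\xi)\,V(L(\xi))}.
\end{equation}

\subsection{Geodesics and the nilpotent ball}

For $A\in so(p)$, let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of the Hermitian matrix $iA$. Then $\lambda_1$ is the operator norm $\|A\|$, and the gap
\[
\gamma(A)=\lambda_1-\lambda_2
\]
is continuous in $A$. In a suitable orthonormal basis, $A$ is block diagonal, with blocks $\lambda_k\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ for $1\le k\le p/2$, and one more zero entry if $p$ is odd. The matrix
\[
T(A)=\int_0^1e^{tA}\,dt
\]
acts on the $k$-th plane as multiplication by the complex number $\int_0^1e^{it\lambda_k}dt$, which vanishes for $\lambda_k=2\pi$ but not for $0\le\lambda_k<2\pi$. Hence
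\begin{equation}\label{rank}
\begin{array}{ll}
\det T(A)>0&\mbox{if }\|A\|<2\pi,\\[1mm]
\mathrm{rank}\,T(A)\le p-2&\mbox{if }\|A\|=2\pi,\\[1mm]
\mathrm{rank}\,T(A)\le p-4&\mbox{if }\|A\|=2\pi\mbox{ and }\gamma(A)=0.
\end{array}
\end{equation}

Let $L\in so(p)^2$ be any pair, and put $L_\tau=\tau_1L_1+\tau_2L_2$ for $\tau\in\R^2$. The exponential mapping sends $(w,\tau)\in\R^p\times\R^2$ to the endpoint of the control $u(t)=e^{tL_\tau}w$:
\[
\E_L(w,\tau)=\big(T(L_\tau)w,\ y(u)\big).
\]
Its Jacobian determinant $J_L(w,\tau)$ is smooth in $(L,w,\tau)$. The following formula of \cite{BBG} is proved in Appendix \ref{a-vol}.

\begin{proposition}\label{vol}
Let $L_1,L_2$ be linearly independent, and let $\Omega=\{\tau\in\R^2:\|L_\tau\|<2\pi\}$. Then
\[
V(L)=\int_\Omega\int_{|w|<1}J_L(w,\tau)\,dw\,d\tau.
\]
\end{proposition}

\section{Proof of Theorem \ref{th}}\label{proof}

On the open set $U=\{z=(A,B)\in so(p)^2:A\ne0\}$, define
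\[
\rho(z)=\frac{2\pi}{\|A\|},\qquad
f(z,r)=r\int_{|w|<1}J_z\big(w,(r,0)\big)\,dw,\qquad
W(z)=\int_0^{\rho(z)}f(z,r)\,dr.
\]
Put $L^\theta=(\cos\theta\,L_1+\sin\theta\,L_2,\ -\sin\theta\,L_1+\cos\theta\,L_2)$. If $R$ rotates the factor $\R^2$ by the angle $\theta$, then $\E_{L^\theta}=R^{-1}\circ\E_L\circ R$. In polar coordinates, Proposition \ref{vol} therefore reads
\[
V(L)=\int_0^{2\pi}W(L^\theta)\,d\theta .
\]
By (\ref{fsp}), it suffices to prove that $W$ is $\mathcal C^2$ on $U$.

The function $f$ is smooth. The function $\rho$ is locally Lipschitz, and it is smooth outside the relatively closed set
\[
Z=\{(A,B)\in U:\gamma(A)=0\},
\]
since a simple eigenvalue depends smoothly on the matrix. In particular the first derivatives of $\rho$ on $U\setminus Z$ stay bounded near each point of $Z$. We write $\partial_i$ for the partial derivatives in linear coordinates $z_i$.

\begin{lemma}\label{van}
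If $z\in Z$, then $f$ and its differential vanish at $(z,\rho(z))$.
\end{lemma}

\begin{proof}
At $(w,(\rho(z),0))$, the Jacobian matrix of $\E_z$ consists of the block $T(\rho(z)A)$, bordered by two rows and two columns. By (\ref{rank}) its rank is at most $(p-4)+4=n-2$. All its cofactors are thus zero, so its determinant vanishes together with the first derivatives in all variables. It remains to integrate in $w$.
\end{proof}

\subsection{$W$ is $\mathcal C^1$}\label{c1}

Let $h$ be any smooth function on $U\times\R$ such that $h(z,\rho(z))=0$ for $z\in Z$. We claim that $\int_0^{\rho(z)}h(z,r)\,dr$ is $\mathcal C^1$, with
\begin{equation}\label{leib}
\partial_i\int_0^{\rho(z)}h(z,r)\,dr=\int_0^{\rho(z)}\partial_ih(z,r)\,dr+h(z,\rho(z))\,\partial_i\rho(z),
\end{equation}
where the last term is defined to be zero on $Z$. Outside $Z$ this is the Leibniz rule. At $z_0\in Z$ it holds because
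\[
\int_{\rho(z_0)}^{\rho(z)}h(z,r)\,dr=O(|z-z_0|^2),
\]
both the integrand and the length of the interval being $O(|z-z_0|)$. The right-hand side of (\ref{leib}) is continuous, since its last term tends to zero at the points of $Z$. This proves the claim. By Lemma \ref{van} it applies to $h=f$, so $W$ is $\mathcal C^1$.

\subsection{$W$ is $\mathcal C^2$}

By Lemma \ref{van} the claim also applies to $h=\partial_if$. Thus the first term in the expression (\ref{leib}) of $\partial_iW$ is $\mathcal C^1$. It remains to treat the second,
\[
b(z)=f(z,\rho(z))\,\partial_i\rho(z),\qquad b=0\mbox{ on }Z.
\]
Fix $z_0\in Z$. Lemma \ref{van} gives $b(z)=O(|z-z_0|^2)$, so $b$ is differentiable at $z_0$ with zero differential. Outside $Z$ it is smooth, and
\begin{equation}\label{db}
\partial_jb=(\partial_jf+\partial_rf\,\partial_j\rho)\,\partial_i\rho+f\,\partial_i\partial_j\rho,
\end{equation}
with $f$ and its derivatives evaluated at $(z,\rho(z))$. We have to show that (\ref{db}) tends to zero as $z=(A,B)\to z_0$ with $z\notin Z$. For the first term this is again Lemma \ref{van}.

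For the second term, note that $p\ge4$ because $Z$ is nonempty. In the block diagonal form of $A$, raise the coefficient of the second block from $\lambda_2$ to $\lambda_1$. This gives a matrix $A'\in so(p)$ such that
\[
z'=(A',B)\in Z,\qquad\rho(z')=\rho(z),\qquad\|A-A'\|=\gamma(A).
\]
Since $\gamma(A)\to0$, the point $z'$ also tends to $z_0$. Taylor's formula at $(z',\rho(z'))$ and Lemma \ref{van} yield
\[
|f(z,\rho(z))|\le C\,\gamma(A)^2,
\]
with $C$ independent of $z$ near $z_0$. On the other hand, $\rho=2\pi/\lambda_1$, so the bound on the Hessian of $\lambda_1$ (Lemma \ref{eig} below) gives
\[
|\partial_i\partial_j\rho(z)|\le C/\gamma(A)
\]
near $z_0$. The second term of (\ref{db}) is therefore $O(\gamma(A))$, and tends to zero. Hence $b$ is $\mathcal C^1$ and $W$ is $\mathcal C^2$, which proves Theorem \ref{th}.\hfill$\square$

\appendix
\section{Appendix}

\subsection{Hessian of the largest eigenvalue}\label{a-eig}

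The next bound is classical second order perturbation theory \cite[Chapter II]{kato}.

\begin{lemma}\label{eig}
If $\gamma(A)>0$, then $|D^2\lambda_1(A)(K,K)|\le2\|K\|^2/\gamma(A)$ for all $K\in so(p)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_p$ be an orthonormal eigenbasis of $iA$, and put $H=iK$. For small $s$, the largest eigenvalue $\lambda(s)$ of $iA+sH$ is simple, and has a smooth eigenvector $e(s)$ with $\langle e(s),e_1\rangle=1$. Pairing the eigenvalue equation with $e_k$ gives
\[
(\lambda(s)-\lambda_k)\langle e(s),e_k\rangle=s\,\langle He(s),e_k\rangle .
\]
For $k\ge2$ this yields $\langle\dot e(0),e_k\rangle=\langle He_1,e_k\rangle/(\lambda_1-\lambda_k)$. For $k=1$ it then yields
\[
\ddot\lambda(0)=2\langle H\dot e(0),e_1\rangle=2\sum_{k\ge2}\frac{|\langle He_1,e_k\rangle|^2}{\lambda_1-\lambda_k},
\]
which lies between $0$ and $2\|K\|^2/\gamma(A)$.
\end{proof}

\subsection{Proof of Proposition \ref{vol}: volume of the ball}\label{a-vol}

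The argument is an elementary variant of the approach of Li \cite{Li} and Li and Zhang \cite{LZ}. The minimum value of the form $q_\tau$ below is, up to normalization, the $x$-dependent part of Li's reference function. Li and Zhang showed, by semialgebraic methods, that in corank 2 this function has a nondegenerate maximum in $\Omega$ for a dense set of endpoints.

Since $\tau\mapsto\|L_\tau\|$ is a norm, $\Omega$ is bounded and convex, and $\partial\Omega$ is a Lipschitz curve.

\medskip\noindent
{\bf 1. Optimality.} For $\tau\in\Omega$, consider the quadratic form
\[
q_\tau(u)=\|u\|_{L^2}^2-2\,\tau\cdot y(u)=\int_0^1\big(|u|^2-\langle L_\tau x_u,u\rangle\big)\,dt.
\]
Let $v\ne0$ be a control with $x_v(1)=0$. Subtracting from $x_v$ its mean $\bar x_v$ does not change $\int\langle L_\tau x_v,v\rangle\,dt$. Wirtinger's inequality $\|x_v-\bar x_v\|_{L^2}\le\|v\|_{L^2}/2\pi$ then gives
\[
q_\tau(v)\ge\big(1-\|L_\tau\|/2\pi\big)\|v\|_{L^2}^2>0.
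\]
For $u=e^{tL_\tau}w$ we have $u-L_\tau x_u\equiv w$. An integration by parts gives
\[
q_\tau(u+v)-q_\tau(u)=2\int_0^1\langle u-L_\tau x_u,v\rangle\,dt+q_\tau(v)=q_\tau(v)>0.
\]
So $u$ is the unique minimizer of $q_\tau$ among the controls with the same $x_u(1)$. In particular it has the least norm among the controls with the same endpoint:
\begin{equation}\label{dist}
d(\E_L(w,\tau))=|w|\qquad\mbox{for }\tau\in\Omega.
\end{equation}

\medskip\noindent
{\bf 2. A null set.} Let $N\subset\R^p$ be the union of the ranges of $T(L_\tau)$ for $\tau\in\partial\Omega$. By (\ref{rank}), each range is spanned by some $p-2$ columns of $T(L_\tau)$. Hence $N$ is covered by finitely many locally Lipschitz images of $\partial\Omega\times\R^{p-2}$, which has dimension $p-1$. Thus $N$ has measure zero.

\medskip\noindent
{\bf 3. The fibers.} Fix $x\notin N$. For $\tau\in\Omega$ set
\[
w_\tau=T(L_\tau)^{-1}x,\qquad u_\tau=e^{tL_\tau}w_\tau,\qquad Y_x(\tau)=y(u_\tau),
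\]
so that $\E_L(w_\tau,\tau)=(x,Y_x(\tau))$. We show that $Y_x:\Omega\to\R^2$ is a bijection with $\det DY_x\ge0$.

If $\sigma\ne\tau$, then $u_\sigma\ne u_\tau$. Otherwise the identity $u_\tau(1)-u_\tau(0)=L_\tau x$ would give $L_{\tau-\sigma}x=0$. The positive multiple $\nu$ of $\tau-\sigma$ lying on $\partial\Omega$ would then satisfy $x=T(L_\nu)x\in N$. By Step 1, therefore, $q_\tau(u_\tau)<q_\tau(u_\sigma)$ and $q_\sigma(u_\sigma)<q_\sigma(u_\tau)$. Adding these inequalities, we get
\[
(\tau-\sigma)\cdot\big(Y_x(\tau)-Y_x(\sigma)\big)>0.
\]
So $Y_x$ is injective, and $\langle DY_x\,\eta,\eta\rangle\ge0$ for all $\eta\in\R^2$. Thus $DY_x$ has no negative real eigenvalue, and $\det DY_x\ge0$.

The image of $Y_x$ is open, by invariance of domain. To see that it is closed, suppose that $Y_x(\tau_k)\to y$. By (\ref{dist}) the sequence $w_{\tau_k}$ is bounded. Along a subsequence, $(w_{\tau_k},\tau_k)\to(w,\tau)$ with $\tau\in\overline\Omega$ and $x=T(L_\tau)w$. As $x\notin N$, we have $\tau\in\Omega$, and then $y=Y_x(\tau)$. The image is therefore all of $\R^2$.

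\medskip\noindent
{\bf 4. Integration.} By Fubini's theorem, Steps 2 and 3, and (\ref{dist}),
\[
V(L)=\int_{\R^p}\int_\Omega\mathbf 1_{\{|T(L_\tau)^{-1}x|<1\}}\,\det DY_x(\tau)\,d\tau\,dx.
\]
Exchange the integrals and substitute $x=T(L_\tau)w$, recalling that $\det T(L_\tau)>0$. The integrand becomes $\det T(L_\tau)\det DY_x(\tau)$, on the set $|w|<1$. This product equals $J_L(w,\tau)$, because $\E_L$ is the composition of $(w,\tau)\mapsto(T(L_\tau)w,\tau)$ and $(x,\tau)\mapsto(x,Y_x(\tau))$. Proposition \ref{vol} follows.\hfill$\square$

\end{document}
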